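# Exchange relations for shuffle algebras: special parameters, Yangians and curves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Neguț, Sala and Schiffmann [NSS] proved that the trigonometric shuffle algebra of a quiver is presented by quadratic and cubic relations. They require generic parameters, or a complex embedding with $|q|<|t_e|<1$. They ask what happens for other parameters.

**Previous results.** Explicit presentations are known in several further families:

- symmetric Cartan matrices, where Neguț [N2] found the zig-zag relations;
- finite, strongly symmetrizable and twisted types (see [NT1, HN, NW]);
- toric Calabi–Yau threefolds and classical superalgebras [N4, NT2].

For arbitrary kernels, [N3] shows that the relations are attached to wheels, but does not compute them. For preprojective cohomological Hall algebras, I know of presentations only for special quivers, such as Dynkin and affine ones (see [DPSSV]). The whole Hall algebra of a curve has been presented in genus at most one [K, Fr]. In higher genus, [NSS] treats the subalgebra generated by absolutely cuspidal forms.

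**What is new.** Theorem 1 gives a presentation, by a closed formula, for every trigonometric or rational kernel satisfying one combinatorial condition. It also determines exactly where higher relations are necessary. It has the following consequences.

- **A. Special parameters.** The cubic presentation of [NSS] holds, in any characteristic other than 2, whenever $q$ is not a root of unity and no closed path in the doubled quiver has weight 1. We also obtain a presentation when edges are replaced by $q$-strings of edges. This contains the settings of both [NSS] and [N2].
- **B. Yangians.** The localized preprojective cohomological Hall algebra of every quiver is presented by explicit quadratic and cubic relations.
- **C. Cartan matrices.** We present the shuffle algebra of every symmetrizable Cartan matrix in which, for adjacent nodes, one symmetrizer divides the other. For every other symmetrizable matrix, relations of a different shape are necessary.
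- **D. Curves.** The whole Hall algebra of vector bundles on any curve over a finite field is presented by the functional equations and cubic relations.

The theorem does not cover all kernels. In particular, it does not subsume [N4, NT2].

**Sources of ideas.** Filtering by specializations along strings is the Gordon filtration of [FHHSY]. Two-string wheel conditions appear in [N2], and reduction to local kernels appears in [N3]. For a single line, our basis is the type $A$ basis of [R]. Induction on area is used in [BS]. The divisibility condition in C also occurs in [FM].

Theorem 1 is proved from scratch. Outside results are used only to identify the Hall algebras in B and D with shuffle algebras.

## 2. The main theorem

### 2.1. Shuffle algebras

Let $\Bbbk$ be an algebraically closed field of characteristic different from 2. The results descend to any subfield over which the formulas are defined. Let $I$ be a set of *colours*. We treat two cases together.

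- *Trigonometric case.* Let $A_i=\Bbbk[z^{\pm r_i}]$, where the positive integer $r_i$ is invertible in $\Bbbk$. Let $g_{ij}(z,z')\in A_i\otimes A_j$ be nonzero and homogeneous.
- *Rational case.* Let $A_i=\Bbbk[z]$ and $r_i=1$. Let $g_{ij}$ be a nonzero polynomial in $z-z'$.

Values $r_i>1$ are needed only for curves. Assume $g_{ii}(z,z)\ne0$, and put
$$\zeta_{ij}(z,z')=\frac{g_{ij}(z,z')}{(z^{r_i}-z'^{\,r_i})^{\delta_{ij}}}.$$

Let $F=\bigoplus F_{\mathbf n}$ be the free algebra on symbols $e_{i,d}$, one for each monomial $z^d\in A_i$, graded by the number of letters of each colour. Let $V_{\mathbf n}=\bigotimes_i(A_i^{\otimes n_i})^{\mathfrak S_{n_i}}$. Define $\Upsilon:F_{\mathbf n}\to V_{\mathbf n}$ by
$$\Upsilon(e_{i_1,d_1}\cdots e_{i_n,d_n})=\operatorname{Sym}\Big[z_1^{d_1}\cdots z_n^{d_n}\prod_{a<b}\zeta_{i_ai_b}(z_a,z_b)\Big].$$
Here Sym sums over the colour-preserving assignments of variables.

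The map $\Upsilon$ is a homomorphism for the shuffle product. Its image $\mathcal S$ is the *shuffle algebra*, and $\mathbf N=\ker\Upsilon$ is the ideal of relations.

Identify $F_{\mathbf n}$ with $\bigoplus A_{i_1}\otimes\dots\otimes A_{i_n}$. It is a finite module over the commutative ring $V_{\mathbf n}$, and $\Upsilon$ is $V_{\mathbf n}$-linear.

### 2.2. The spectral quiver

The vertices of the *spectral quiver* $\Gamma$ are the pairs $v=(i,p)$, where $p\in\Bbbk^\times/\mu_{r_i}$ in the trigonometric case and $p\in\Bbbk$ in the rational case. Choose a representative $p_v$. Attach to $v$ variables $z_v,x_v$ related by
$$z_v=p_v(1+x_v),\qquad\text{respectively}\qquad z_v=p_v+x_v .$$
For $u\neq v$ of colours $i,j$, there is a unique factorization
$$g_{ij}(z_u,z_v)=(x_u-x_v)^{m(u,v)}h_{uv},\qquad h_{uv}|_{x_u=x_v=0}\ne0 .$$
The quiver $\Gamma$ has $m(u,v)$ arrows from $u$ to $v$, and no loops.

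Suppose the vertices are partitioned into *lines*. Each line is identified with an interval of $\mathbb Z$, possibly infinite, and its internal arrows are exactly the single arrows $v+1\to v$.

A *segment* is a nonempty finite interval in a line. We identify it with the word listing its vertices in increasing order. A *pair* means two segments on different lines. Put $m(S,T)=\sum_{s\in S,\,t\in T}m(s,t)$.

A *height* on a set of lines is a real function $\operatorname{ht}$ on their vertices that increases strictly along each line. The *centre* $c(S)$ is the mean height of $S$. The height is *admissible* if every pair on these lines satisfies
$$c(S)\ge c(T)\ \Longrightarrow\ m(S,T)\le m(T,S).$$
We call $\Gamma$ **ruled** if every finite set of its lines has an admissible height.

For a shuffle $w$ of a pair $S,T$, let $o(w)$ count the arrows that go from an earlier letter to a later letter on the other line. Thus $o(ST)=m(S,T)$. The pair is **tight** if every shuffle whose first and last letters lie on the same line satisfies
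$$o(w)>\max\{m(S,T),m(T,S)\}.$$

### 2.3. The relations

Let $C$ be a finite set of vertices, with a reference ordering. For an ordering $w$ of $C$, put
$$\Delta_w=\prod_{u<_wv}(x_u-x_v)^{m(u,v)}.$$
Let $\varepsilon_w$ be the product, over the colours, of the sign of the permutation that $w$ induces on that colour.

Let $[\,\cdot\,]_w$ be the linear map sending $\prod z_v^{d_v}$ to the product of the $e_{i(v),d_v}$ in the order $w$. Here $i(v)$ is the colour of $v$, and $e_{i,d}=0$ if $r_i\nmid d$.

To a polynomial identity $\sum_wc_w\Delta_w=0$ we attach the relations
$$\sum_w\varepsilon_w\Big[\phi\,c_w\prod_{u<_wv}h_{vu}\Big]_w=0.\tag{1}$$
Here $\phi$ runs over all Laurent polynomials in the $z_v$, or all polynomials in the rational case. We use two kinds of identities.

**Quadratic identities.** For $u\neq v$,
$$(x_v-x_u)^{m(v,u)}\Delta_{uv}=(x_u-x_v)^{m(u,v)}\Delta_{vu}.\tag{2}$$
Their relations depend only on the colours. They are the usual relations
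$$e_i(z)e_j(z')g_{ji}(z',z)=(-1)^{\delta_{ij}}e_j(z')e_i(z)g_{ij}(z,z').$$

**Exchange identities.** Given a pair, choose an admissible height on its two lines. Choose a total order $\succ$ on segments refining the order by centres, and name the pair so that $S\succ T$.

Let $B$ be a set of arrows internal to $S$ or $T$, and cut the two segments at $B$. Let $w_B$ be the concatenation of the pieces in decreasing order, and put $\Delta_B=\Delta_{w_B}$. Let $\pi_B$ replace each $x_v$ by the variable of the lowest vertex of its piece. The exchange identity is
$$\Delta_{TS}=\sum_Bc_B\Delta_B,\tag{3}$$
where
$$c_B=\sum_{B_0\subsetneq\dots\subsetneq B_k=B}(-1)^k\,\frac{\pi_{B_0}\Delta_{TS}}{\pi_{B_0}\Delta_{B_0}}\prod_{a=1}^k\frac{\pi_{B_a}\Delta_{B_{a-1}}}{\pi_{B_a}\Delta_{B_a}}.\tag{4}$$
We prove in §3.2 that the $c_B$ are polynomials and that (3) holds.

**Example.** Let $S=ss'$ and $T=t$, with $t$ between $s$ and $s'$ in height. Suppose the only arrows between $S$ and $T$ are $\flat$ arrows $s\to t$ and $\flat$ arrows $t\to s'$. Then (3) is, up to sign,
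$$\Delta_{tss'}=(-1)^\flat\Delta_{ss't}+\frac{(x_t-x_{s'})^\flat-(x_t-x_s)^\flat}{x_{s'}-x_s}\,\Delta_{s'ts}.\tag{5}$$
For $\flat=1$ and the kernel of [NSS], this gives their cubic relation, up to a monomial factor.

### 2.4. Statement

**Theorem 1.** *Suppose $\Gamma$ is ruled.*

**(a)** *An element $\Phi\in V_{\mathbf n}$ lies in $\mathcal S$ if and only if it satisfies the following wheel condition for every pair $S,T$ of degree at most $\mathbf n$. Substitute the $z_v$, $v\in S\cup T$, for distinct variables of the corresponding colours, and set $x_s=y$ for $s\in S$ and $x_t=y'$ for $t\in T$. The result must be divisible by*
$$(y-y')^{\min\{m(S,T),\,m(T,S)\}}.$$

**(b)** *The ideal $\mathbf N$ is generated by the quadratic relations and the exchange relations of the tight pairs.*

**(c)** *Let $\mathbf N'=F_+\mathbf N+\mathbf NF_+$, where $F_+$ is the augmentation ideal. For $|\mathbf n|\ge3$, the support of the $V_{\mathbf n}$-module $(\mathbf N/\mathbf N')_{\mathbf n}$ consists exactly of the points $S\cup T$ with $S,T$ a tight pair of degree $\mathbf n$. Its fibres there are one-dimensional.*

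By (c), every homogeneous presentation on these generators needs a relation in the degree of each tight pair with at least three vertices.

A pair of single vertices is always tight. Its exchange relation is the quadratic one unless arrows join the two vertices in both directions. In our applications, translating all the $p_v$ simultaneously permutes the lines and only rescales (1). One pair from each translation class then suffices.

## 3. The local theorem

Let $\gamma$ be a multiset of $n$ vertices. Define
$$P_\gamma=\bigoplus_w\Bbbk[x_1,\dots,x_n]\,1_w,$$
where $w$ runs over the words of content $\gamma$. Concatenation makes $P=\bigoplus P_\gamma$ a free algebra.

Let $\Lambda_\gamma$ be the ring of polynomials having one variable for each element of $\gamma$, symmetric in the variables of each vertex. Define the $\Lambda_\gamma$-linear map
$$\upsilon:P_\gamma\to\Lambda_\gamma,\qquad \upsilon(f1_w)=\operatorname{Sym}\Big[f\prod_{a<b}(x_a-x_b)^{m(w_a,w_b)-\delta_{w_aw_b}}\Big].$$
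Its kernel $N$ is an ideal of $P$. Put $N'=P_+N+NP_+$. If $\gamma$ has no repetitions, we index the variables by vertices, and $\upsilon(1_w)=\Delta_w$.

While studying $\gamma$, fix an admissible height on the lines it meets, and an order $\succ$. If $\gamma$ is the content of a pair, use the choices made for (3).

### 3.1. Area

The *area* of a word is $A(w)=-\sum_a a\operatorname{ht}(w_a)$. Its *runs* are its maximal factors that are segments. A word is *sorted* if the centres of its runs weakly decrease. In a concatenation of segments with weakly decreasing centres, those segments are the runs.

A *multisegment* is a list $M=(S_1\succeq\dots\succeq S_r)$. Put $w_M=S_1\cdots S_r$. A *shuffle of $M$* is a word with its positions labelled so that the label $j$ spells $S_j$.

**Lemma 2.** *If $w$ is a shuffle of $M$, then $A(w)\le A(w_M)$. In case of equality, $w$ is sorted and its label classes are its runs. If $M$ is a pair $S\succ T$, then also $o(w)\ge o(ST)$.*

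*Proof.* Cut $w$ into maximal stretches of constant label. These are segments. If adjacent stretches $R,R'$ have $c(R)<c(R')$, swap them. The result is a shuffle, and the area increases by
$$|R||R'|\,(c(R')-c(R))>0.$$
For a pair, $o$ changes by $m(R',R)-m(R,R')\le0$.

The process stops when the centres of the stretches weakly decrease. Each label then has only one stretch, since a later stretch with the same label would have a larger centre. All such concatenations have the same area. For a pair, they also have the same value of $o$, by admissibility. ∎

### 3.2. A basis

Let $M$ have content $\gamma$. Define $\pi_M:\Lambda_\gamma\to\Bbbk[y_1,\dots,y_r]$ by setting, for each $j$, one variable of each vertex of $S_j$ equal to $y_j$. Let $G_M$ be the group permuting the indices of equal segments.

In the summand of $w_M$, we also write $y_j$ for the variable at the first letter of $S_j$. The *standard monomials* are the elements
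$$y_1^{d_1}\cdots y_r^{d_r}1_{w_M},\qquad d_j>d_{j+1}\text{ whenever }S_j=S_{j+1}.$$

**Lemma 3.** *If $\pi_M\upsilon(f1_w)\ne0$, then $w$ can be labelled as a shuffle of $M$. Moreover,*
$$\pi_M\upsilon\big(f(y)1_{w_M}\big)=D_M\sum_{\sigma\in G_M}\operatorname{sgn}(\sigma)\,\sigma f,\qquad D_M=\prod_{j<k}(y_j-y_k)^{m(S_j,S_k)-|S_j\cap S_k|}.\tag{6}$$

*Proof.* The terms of Sym correspond to labellings of the positions. No denominator vanishes under $\pi_M$, because equal letters receive different labels. A term vanishes if $v+1$ precedes $v$ with the same label. This proves the first claim.

For $w=w_M$, Lemma 2 shows that the surviving labellings are indexed by $G_M$. They contribute the terms $\sigma(fD_M)$. Equal segments are consecutive in $M$, and their exponent in $D_M$ is $-1$. Hence $\sigma D_M=\operatorname{sgn}(\sigma)D_M$. ∎

Let $W_\gamma\subset\Lambda_\gamma$ be the homogeneous ideal defined by the wheel conditions of Theorem 1(a), for the pairs contained in $\gamma$.

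**Proposition 4.** *We have $\upsilon(P_\gamma)=W_\gamma$. The images of the standard monomials form a basis of this space.*

*Proof.* **Inclusion.** Specialize $\upsilon(f1_w)$ along a pair. In a surviving term, the specialized positions form a shuffle $w'$ of the pair. That term has the factor $(y-y')^{o(w')}$, and its denominator is prime to $y-y'$. Lemma 2 gives the wheel condition.

**Independence.** List the multisegments of content $\gamma$ by increasing area of $w_M$, breaking ties arbitrarily. By Lemmas 2 and 3,
$$\pi_M\upsilon(f1_{w_{M'}})=0\qquad\text{if }M'\ne M\text{ and }A(w_{M'})\ge A(w_M).\tag{7}$$
Together with (6), this proves independence.

**Spanning.** Let $0\ne\Phi\in W_\gamma$, and let $M$ be the first multisegment with $\pi_M\Phi\ne0$. One exists, because $\pi_M$ is injective when all the segments are single vertices.

We claim that, for $j<k$ with $S_j\ne S_k$, the corresponding factor of $D_M$ is a polynomial dividing $\pi_M\Phi$. For segments on different lines, this is the wheel condition.

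On one line, write $S_j=[a,b]$ and $S_k=[a',b']$. The exponent is
$$\mathbf 1_{a-1\in S_k}-\mathbf 1_{b\in S_k}.$$
The value $-1$ would force $a'\ge a$ and $b'\ge b$, contradicting $S_j\succ S_k$. The value $1$ means $a'\le a-1\le b'<b$.

In the latter case, form $M'$ by replacing the two segments with $[a',b]$ and $[a,b']$, omitting the second if it is empty. Both concatenations of the new segments are shuffles of the old ones. So $w_{M'}$ is a shuffle of $M$, and it has strictly smaller area by Lemma 2. Therefore $\pi_{M'}\Phi=0$. The restriction of $\pi_M\Phi$ to $y_j=y_k$ is a specialization of $\pi_{M'}\Phi$, so it vanishes. This proves the claim.

It follows that $\pi_M\Phi/D_M$ is a $G_M$-symmetric polynomial times the Vandermonde determinants of the groups of equal segments. Schur polynomials form a basis of the symmetric polynomials. So, by (6), we can subtract the image of a combination of standard monomials of type $M$ to make $\pi_M\Phi=0$. By (7), the earlier specializations remain zero. Repeating this finitely many times reduces $\Phi$ to zero. ∎

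Every $f1_w$ therefore has a unique *standard expansion* $\sum f_M1_{w_M}$ modulo $N$. It is triangular in the following sense.

**(T)** *Every term has area greater than $A(w)$, with one possible exception. If $w$ is sorted, the multisegment $M$ of its runs may occur. Its coefficient is zero if $\pi_M\upsilon(f1_w)=0$.*

Indeed, take an occurring $M$ of least area. Equations (6) and (7) give $\pi_M\upsilon(f1_w)\neq0$. Now apply Lemmas 3 and 2.

**Proof of (3) and (4).** The multisegments of content $S\cup T$ correspond to the sets $B$. The standard expansion of $1_{TS}$ gives (3), with each $c_B$ a polynomial in the variables of the lowest vertices of the pieces.

If $B'\not\subset B$, then $\pi_B\Delta_{B'}=0$. If $B'\subset B$, then $\pi_Bc_{B'}=c_{B'}$. Hence
$$c_B\,\pi_B\Delta_B=\pi_B\Delta_{TS}-\sum_{B'\subsetneq B}c_{B'}\,\pi_B\Delta_{B'}.$$
By (6), $\pi_B\Delta_B\ne0$. Solving the recursion gives (4). ∎

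### 3.3. Straightening

Write $\rho_{S,T}=1_{TS}-\sum_B c_B1_{w_B}$. Let $J\subset N$ be the ideal generated by:

1. the polynomial multiples of the elements of $P$ expressing (2);
2. the elements $f(x_1,x_2)1_{vv}$ with $f$ symmetric;
3. the polynomial multiples of $\rho_{S,T}$, for tight pairs.

Each $J_\gamma$ is a $\Lambda_\gamma$-submodule.

**Proposition 5.** *We have $J=N$. Moreover, $\rho_{S,T}\notin N'$ for every tight pair.*

*Proof.* We use induction on $n=|\gamma|$. Let $Z$ be the sum of $J_\gamma$ and the span of the standard monomials. By Proposition 4, it suffices to prove $Z=P_\gamma$.

**Step 1: $\gamma$ lies on one line.** Here we prove $J_\gamma=N_\gamma$ directly. For $u<v$ we have $m(u,v)=0$, so the first generators rewrite every word as a multiple of the weakly increasing word. The second generators make the exponents strictly decrease along each block of equal letters. The images of the resulting monomials are distinct products of Schur polynomials, so they are independent.

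**Step 2: words with at least three runs.** Let $w=R_1\cdots R_r$ with $r\ge3$. We show that $f1_w\in Z$ modulo words of greater area.

A factor consisting of one run, or of two adjacent runs, is shorter than $w$. By induction we may replace it, modulo $J$, by its standard expansion. Increasing the area of a factor increases the area of the word by the same amount. We now use (T) repeatedly.

- Applied to single runs, it lets us assume that $f$ involves only the variables $y_j$ at their first letters.
- If $c(R_j)<c(R_{j+1})$ for some $j$, it leaves only words of greater area. So we may assume that $w$ is sorted.
- It lets us exchange adjacent runs with equal centres and $R_j\prec R_{j+1}$. So we may assume that $w=w_M$.
- If $R_j=R_{j+1}$, then (T) and (6) eliminate polynomials symmetric in $y_j,y_{j+1}$. So we may assume that the exponents strictly decrease along equal runs.

This leaves standard monomials, as required.

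If $\gamma$ neither lies on one line nor is the content of a pair, every word has at least three runs. Descending induction on area then gives $Z=P_\gamma$.

**Step 3: $\gamma$ is the content of a pair $S\succ T$.** Call a word *broken* if some $v+1$ precedes $v$. These are exactly the words that are not shuffles of $S,T$. Let $P^{\rm br}$ be the submodule they span.

A broken word has at least three runs. Step 2 only modifies single runs and adjacent runs with $c(R_j)\le c(R_{j+1})$. Such a factor cannot contain $v+1$ before $v$. Hence Step 2 turns broken words into broken words, and descending induction on area gives $P^{\rm br}\subset Z$.

Expanding the two runs of $ST$ separately now shows that $\Lambda_\gamma1_{ST}\subset Z$. It remains to prove
$$1_{TS}\in J_\gamma+\Lambda_\gamma1_{ST}+P^{\rm br}.\tag{8}$$
Indeed, the right side is a submodule contained in $Z$, and all words other than $ST$ and $TS$ are covered by Step 2.

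For a tight pair, $\rho_{S,T}$ gives (8). For other pairs, we use the following claim.

*Claim. If shuffles $w,w'$ have the same first letter or the same last letter, and $o(w)\ge o(w')$, then $1_w\in J_\gamma+\Lambda_\gamma1_{w'}+P^{\rm br}$.*

We may assume $w\neq w'$. Deleting the common letter gives shuffles $\bar w,\bar w'$ of a smaller pair $\bar S,\bar T$. Choose $s\in\bar S$ and $t\in\bar T$. For a suitable sign, specialization along this pair kills
$$\Delta_{\bar w}\pm(x_s-x_t)^{o(w)-o(w')}\Delta_{\bar w'}.$$
The corresponding standard expansion therefore contains only broken words. By induction, the resulting relation lies in $J$. Restoring the deleted letter proves the claim.

If $S,T$ is not tight, some shuffle $w$ begins and ends on the same line and has $o(w)\le o(TS)$. It shares one end letter with $TS$ and the other with $ST$. By Lemma 2, $o(w)\ge o(ST)$. Two applications of the claim give (8). Thus $J=N$.

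**Step 4: necessity.** Let $S\succ T$ be tight, and put $b=m(T,S)$. Define a linear map on $P_{S\cup T}$ by
$$\lambda(f1_w)=\begin{cases}\pi_{(S,T)}(f\Delta_w)\bmod(y_1-y_2)^{b+1}&\text{if $w$ begins in }T,\\0&\text{otherwise.}\end{cases}$$
The specialization of $\Delta_w$ is zero for broken words. By tightness, it is divisible by $(y_1-y_2)^{b+1}$ for shuffles that begin and end on the same line. So replacing "begins in $T$" by "ends in $S$" does not change $\lambda$.

The first description shows that $\lambda$ kills $P_+N$, and the second that it kills $NP_+$. But $\lambda(\rho_{S,T})=\pm(y_1-y_2)^b\ne0$. ∎

The next lemma does not assume that $\Gamma$ is ruled.

**Lemma 6.** *If the full subquiver on $C$ is an oriented cycle of length at least 3, then $N_C\ne N'_C$.*

*Proof.* Give $f1_w$ the degree $\deg f+\deg\Delta_w$. There is no word of degree zero. The words of degree one are the rotations of the reversed cycle, and their sum lies in $N_C$.

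The space $N'_C$ is spanned by homogeneous relations whose words share a first letter or share a last letter. Distinct rotations share neither. So $N'_C$ is zero in degree one. ∎

## 4. Proof of Theorem 1

**The relations hold.** For a finite set $C$ of vertices,
$$\varepsilon_w\prod_{u<_wv}h_{vu}\,\zeta_{i(u)i(v)}(z_u,z_v)=\Theta\,\Delta_w.\tag{9}$$
Here $\Theta$ is $\prod_{u\ne v}h_{uv}$ divided by the Vandermonde determinants in the $z_v^{r_i}$ of each colour. It is independent of $w$, and it is a unit at $x=0$.

Thus $\Upsilon$ sends the left side of (1) to the symmetrization of $\phi\,\Theta\sum c_w\Delta_w=0$, averaged over the groups $\mu_{r_i}$. So the ideal $\mathbf J$ generated by the relations in (b) lies in $\mathbf N$.

**Completion.** Maximal ideals of $V_{\mathbf n}$ correspond to multisets $\gamma$ of vertices with $n_i$ elements of colour $i$. Since $r_i$ is invertible, $x_v$ is a formal coordinate at $v$. The completions of $V_{\mathbf n}$ and $F_{\mathbf n}$ at $\gamma$ are therefore
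$$\widehat\Lambda_\gamma\qquad\text{and}\qquad\widehat P_\gamma=\bigoplus_w\Bbbk[[x_1,\dots,x_n]]\,1_w .$$

Near $(u,v)$, the kernel is $(x-x')^{m(u,v)-\delta_{uv}}\eta_{uv}(x,x')$, where $\eta_{uv}$ is a unit. Hence
$$\widehat\Upsilon=\widehat\upsilon\circ\theta,$$
where the automorphism $\theta$ multiplies $1_w$ by $\prod_{a<b}\eta_{w_aw_b}(x_a,x_b)$. Completion is exact, so
$$\widehat{\mathcal S}_\gamma=\widehat W_\gamma,\qquad\theta\widehat{\mathbf N}_\gamma=\widehat N_\gamma.$$
Ideal membership and divisibility can be checked in completions. This proves (a).

Next, consider an ideal of $F$ generated by submodules $\mathbf R_{\mathbf m}\subset F_{\mathbf m}$. Its graded pieces are submodules. After applying $\theta$, its completion at $\gamma$ is
$$\sum_{\alpha+\beta+\delta=\gamma}\widehat P_\alpha\,\widehat\otimes\,\theta\widehat{\mathbf R}_\beta\,\widehat\otimes\,\widehat P_\delta.\tag{10}$$
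To see this, note that $V_{\mathbf a}\otimes V_{\mathbf b}\otimes V_{\mathbf c}$ is finite over $V_{\mathbf a+\mathbf b+\mathbf c}$. Its maximal ideals over $\gamma$ are the decompositions of $\gamma$ of those degrees. On each resulting summand, $\theta$ differs from $\theta\otimes\theta\otimes\theta$ by a unit of $\widehat\Lambda_\alpha\widehat\otimes\widehat\Lambda_\beta\widehat\otimes\widehat\Lambda_\delta$. Such a unit preserves the corresponding term of (10).

**The local generators are obtained.** The expansion of (1) at $\gamma=C$ depends on the Taylor series of $\phi$ along one finite orbit. This is the orbit of $(p_v)_{v\in C}$ under colour-preserving permutations and the groups $\mu_{r_i}$. It is free, because the vertices of $C$ are distinct.

By the Chinese remainder theorem, we can prescribe $\phi$ to any finite order at $(p_v)$ and make it vanish to that order at the other points. By (9), $\theta\widehat{\mathbf J}_C$ then contains all power series multiples of $\sum c_w1_w$. This gives the generators of $J$ of the first and third kinds.

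Since $2$ is invertible, the quadratic relations with both colours equal to $i$ span all symmetric multiples of $g_{ii}(z_2,z_1)$. At $\gamma=2v$, the map $\theta$ sends this element to the symmetric unit
$$g_{ii}(z_1,z_2)\,g_{ii}(z_2,z_1)\,\frac{x_1-x_2}{z_1^{r_i}-z_2^{r_i}}.$$
This gives the generators of the second kind.

By (10) and Proposition 5,
$$\theta\widehat{\mathbf J}_\gamma\supset\widehat J_\gamma=\widehat N_\gamma=\theta\widehat{\mathbf N}_\gamma$$
for every $\gamma$. Hence $\mathbf J=\mathbf N$, which proves (b).

Finally, apply (10) to all relations of length less than $|\gamma|$. It gives
$$\widehat{(\mathbf N/\mathbf N')}_\gamma\cong\widehat{N_\gamma/N'_\gamma}.\tag{11}$$
This holds whether or not $\Gamma$ is ruled. For ruled $\Gamma$ and $|\gamma|\ge3$, Proposition 5 shows that the graded module $N_\gamma/N'_\gamma$ vanishes unless $\gamma$ is the content of a tight pair. In that case it is nonzero and cyclic. This proves (c). ∎

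## 5. Applications

### 5.1. Ladders

A *ladder of width $d\geq1$* consists of two lines, identified with cosets of $\mathbb Z$ in $\mathbb R$ that differ by $d/2$. It has one arrow from each vertex to the vertex $d/2$ higher on the other line. Write $\langle S\rangle$ for the mean coordinate of $S$, and put
$$\mathcal T_d=\{(1,d+1),(d+1,1)\}\cup\{(k,l):|k-l|<d<k+l,\ \ k+l\equiv d \bmod 2\}.$$
Thus $\mathcal T_1=\{(1,2),(2,1)\}$, while $\mathcal T_d$ is infinite for $d\ge2$.

**Lemma 7.** *Let $S,T$ be a pair in a ladder, of sizes $k,l$.*

1. *If $\langle T\rangle-\langle S\rangle<\frac12$, then $m(S,T)\le m(T,S)$.*
2. *If $k+l\ge3$, the pair is tight exactly when $\langle S\rangle=\langle T\rangle$ and $(k,l)\in\mathcal T_d$.*
3. *If $d=1$ and each arrow between the lines is repeated $\flat$ times, the three-variable wheel conditions imply all the others.*

*Proof.* (1) The number $\delta=\langle T\rangle-\langle S\rangle$ lies in $\frac12\mathbb Z$, so $\delta\le0$. For $\xi\in d/2+\mathbb Z$, the number of $(s,t)$ with $t-s=\xi$ is a non-increasing function of $|\xi-\delta|$. Compare $\xi=d/2$ with $\xi=-d/2$.

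(2) Suppose $k\ge2$, and write $S=S^-s_k=s_1S^+$. If $\langle S\rangle>\langle T\rangle$, then (1) gives $o(S^-Ts_k)\le o(TS)$. If $\langle S\rangle<\langle T\rangle$, it gives $o(s_1TS^+)\le o(ST)$. The case $l\ge2$ is symmetric. So a tight pair has equal means.

Assume the means are equal, so that $o(ST)=o(TS)$. If $k\ge2$, apply Lemma 2 to $T$ and the interior of $S$. It shows that the least value of $o$ on shuffles beginning and ending in $S$ is
$$o(S^-Ts_k)=o(ST)+m(T,s_k)-m(s_k,T).$$
This exceeds $o(ST)$ exactly when $|k-1-d|\le l-1<k-1+d$. Combining this with the symmetric condition for $l\ge2$ gives $\mathcal T_d$. The parity condition follows from the equality of the means.

(3) Ignoring multiplicity, the arrows between $S$ and $T$ form one alternating path, say with $a$ edges. The required order of vanishing is $\flat\lfloor a/2\rfloor$. One of the segments, say $T$, contains $\lfloor a/2\rfloor$ interior vertices of the path. After we specialize $S$ to $y$, each such vertex $t$ contributes a factor $(x_t-y)^\flat$. Now specialize $T$. ∎

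Admissibility and tightness depend only on the differences $m(u,v)-m(v,u)$. We may therefore cancel opposite arrows when checking them. Multiplying all the differences between two lines by a positive constant also changes neither property.

### 5.2. Quivers

Let $\overline E$ be the edge set of a doubled quiver, with weights satisfying $t_et_{e^*}=q$. Up to monomial factors, which do not affect $\Gamma$, the kernel of [NSS] has
$$g_{ij}=(z-qz')^{\delta_{ij}}\prod_{e\in\overline E,\ e:i\to j}(z'-t_ez).$$

Fix $q^{1/2}$. A *string with midpoint $\tau$* is a set of $d$ parallel edges with weights
$$\tau q^{(1-d)/2},\ \tau q^{(3-d)/2},\ \dots,\ \tau q^{(d-1)/2}.$$

**Corollary A.** *Assume $q$ is not a root of unity.*

1. *Suppose $\overline E$ is partitioned into strings, compatibly with $e\mapsto e^*$. Suppose that no loop has weight in $q^{\mathbb Z}$, and that no nonempty closed path of strings has product of midpoints equal to 1. Then $\Gamma$ is ruled, so Theorem 1 applies.*

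2. *Suppose no nonempty closed path in $\overline E$ has product of weights equal to 1. Then $\mathcal S$ is cut out by the three-variable wheel conditions. It is presented by the quadratic relations and the cubic relations attached to (5), with*
$$s=(i,1),\qquad s'=(i,q),\qquad t=(j,\tau).$$
*Here $(i,j,\tau)$ runs over the triples for which $\flat=\#\{e:i\to j\mid t_e=\tau\}$ is positive.*

*Proof.* (1) The lines are the sets $L=(i,p_Lq^{\mathbb Z})$. The condition on loops ensures that their only internal arrows are $(i,qp)\to(i,p)$.

Fix $n$ lines. A string carrying $L$ to $L'$ has a *length* $\ell\in\frac12\mathbb Z$, defined by $\tau p_L=q^\ell p_{L'}$. Its dual has length $1-\ell$.

Every closed walk on these lines has total length at least $\frac12$. Indeed, suppose its length is $\ell_0\le0$. Traverse it twice, and then make $-2\ell_0$ round trips along a string and its dual. The product of the midpoints is 1, a contradiction.

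Thus the lengths $\ell-\frac1{2n}$ have no negative cycles. Shortest-path distances give a function $\varphi$ on the lines such that
$$\ell':=\ell+\varphi(L')-\varphi(L)>0$$
for every string. Considering the dual gives $0<\ell'<1$. Define $\operatorname{ht}(i,p_Lq^a)=a+\varphi(L)$.

For $u\in L$ and $v\in L'$, a string of size $d$ and its dual together contribute $\pm1$ to $m(u,v)-m(v,u)$ when
$$\operatorname{ht}(v)-\operatorname{ht}(u)=\ell'-\tfrac12\pm\tfrac d2,$$
and contribute zero otherwise. This is a ladder whose coordinates differ from the heights by a shift of one line by $|\ell'-\frac12|<\frac12$. Summing Lemma 7(1) over the strings proves admissibility.

(2) Take single edges as strings. The loop condition is automatic: otherwise a loop or its dual would have weight $q^{-a}$ with $a\ge0$, and $a$ round trips would complete it to a path of weight 1.

Between two given lines, the numbers $\ell'$ are congruent modulo $\mathbb Z$ and lie in $(0,1)$, so they are equal. Two linked lines therefore form a multiple of a ladder of width one. Apply Lemma 7(2), Lemma 7(3) and Theorem 1. ∎

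The hypothesis of [NSS] implies that of (2), because every weight in $\overline E$ then has modulus less than 1. The setting of [N2] is the case of no loops and one string, with midpoint $q^{1/2}$, for each ordered pair of adjacent vertices. An example covered by (1) but by neither paper is the quiver with three parallel edges of weights $1,q,t$, where $q,t$ are independent.

The hypothesis in (2) cannot be dropped. Take an oriented $n$-cycle, $n\ge4$, with $t_1\cdots t_n=1$. It lifts to a full oriented cycle in $\Gamma$. By Lemma 6 and (11), a relation of length $n$ is necessary.

### 5.3. Cohomological Hall algebras

The proof of Corollary A applies verbatim in additive notation. In characteristic zero and for $\hbar\ne0$, it treats
$$g_{ij}=(z-z'-\hbar)^{\delta_{ij}}\prod_{e\in\overline E,\ e:i\to j}(z'-z-u_e),\qquad u_{e^*}=\hbar-u_e.$$

Take independent parameters. The localized preprojective cohomological Hall algebra embeds in $\bigoplus V_{\mathbf n}$ with this kernel [SV1]; we use the conventions of [JN1]. It is generated by its components of total dimension one [N5]. It therefore equals $\mathcal S$. No closed path has weight zero, as one sees by setting every $u_e=\hbar/2$. We obtain the following.

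**Corollary B.** *For every quiver, the preprojective cohomological Hall algebra over $\mathbb C(\hbar,u_e)$ has generators $e_{i,d}$, $d\ge0$. Its defining relations are the quadratic relations and, for each $e:i\to j$ in $\overline E$, the relations*
$$\sum_{w\in\{ss't,\ s'ts,\ tss'\}}\varepsilon_w\Big[\phi\prod_{u<_wv}h_{vu}\Big]_w=0.$$
*Here $s=(i,0)$, $s'=(i,\hbar)$, $t=(j,u_e)$, and $\phi$ is any polynomial.*

By [BD, SV2], this algebra is, up to the usual sign twist, one half of the localized Maulik–Okounkov Yangian. The additive form of Corollary A also gives the wheel description stated as a conjecture in [JN1]. I claim no priority for that description; see the subsequent work [JN2, MW].

### 5.4. Symmetrizable Cartan matrices

Let $(d_{ij})$ be a symmetrized generalized Cartan matrix, with $d_{ii}=2d_i$ and $d_i\in\mathbb Z_{>0}$. Let $q$ not be a root of unity, and take $g_{ij}=\pm(q^{d_{ij}}z-z')$. The lines are the sets $(i,pq^{2d_i\mathbb Z})$. Write $\alpha_i$ for the degree of $e_{i,d}$.

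**Corollary C.** *Suppose that whenever $d_{ij}<0$, one of $d_i,d_j$ divides the other. Then $\Gamma$ is ruled. Relations of length at least three are needed exactly in the degrees*
$$\Big(1+(k-1)\frac{d_j}{d_i}\Big)\alpha_i+l\alpha_j,\qquad d_{ij}<0,\quad d_i\mid d_j,\quad(k,l)\in\mathcal T_{-d_{ij}/d_j}.$$
*If the divisibility condition fails, the support of $\mathbf N/\mathbf N'$ contains a point meeting at least three lines.*

In particular, the shuffle algebra of type $A_1^{(1)}$ has no presentation on the $e_{i,d}$ by relations of bounded length.

*Proof.* Choose a homomorphism $\nu:\Bbbk^\times\to\mathbb Q$ with $\nu(q)=-1$, and put $\operatorname{ht}(i,p)=\nu(p)$. If $d_{ij}=0$, the arrows between the colours $i$ and $j$ cancel.

Suppose $d_{ij}<0$ and $d_i\mid d_j$. Let $L,L'$ be linked lines of colours $i,j$. The vertices of $L$ joined to $L'$ form a progression $L_0$ of height step $2d_j$. In units of $2d_j$, the sets $L_0,L'$ form a ladder of width $-d_{ij}/d_j$.

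For a segment $S\subset L$ meeting $L_0$, the mean heights of $S$ and $S\cap L_0$ differ by at most $d_j-d_i$. This is less than half a unit, so Lemma 7(1) proves admissibility.

A pair with at least three vertices is not tight if an endpoint of $S$ lies outside $L_0$, since that endpoint can be moved across $T$ without changing $o$. Otherwise, deleting the letters of $S\setminus L_0$ preserves $o$ and both end letters. Lemma 7(2) and Theorem 1(c) now give the list of degrees.

Now suppose $d_{ij}<0$, $d_i=cf$ and $d_j=cf'$, with $f,f'\ge2$ coprime. Write $-d_{ij}=cD$, where $D=dff'$ for an integer $d\geq1$. The vertices
$$a_n=(i,q^{-2cn}),\qquad b_n=(j,q^{-2cn+d_{ij}})$$
carry exactly the simple arrows
$$a_n\to a_{n-f},\qquad b_n\to b_{n-f'},\qquad a_n\to b_n,\qquad b_n\to a_{n+D}.$$

Walk alternately along $a$-lines and $b$-lines, taking
$$df'-1,\qquad 1,\qquad (d-1)f'+1,\qquad f-1$$
steps, and cross to the other colour after each stretch. The total displacement is $2D-2dff'=0$, so the walk is closed. Its four segments lie on four different lines.

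No two of these segments support an oriented cycle. Indeed, each $b$-segment has at most $f$ vertices, so at most one of them is joined to a given $a$-line. A cycle would therefore contain $a_n\to b_n\to a_{n+D}$. But indices within each $a$-segment differ by less than $D$.

A shortest oriented cycle on the four segments is a full subquiver, and it meets at least three lines. Apply Lemma 6 and (11). ∎

### 5.5. The whole Hall algebra of a curve

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb F_{\mathsf q}$. Let $H$ be the complex Hall algebra of its vector bundles. We use the following results.

**The shuffle description** ([KSV, §1 and Theorem 3.10]). The unramified cuspidal eigencharacters form a disjoint union of twisting orbits $\mathbb C^\times/\mu_{r_i}$. Choose a unitary base point $\chi_i$, of rank $k_i$, on each orbit. Let $L_{ij}(x)=\operatorname{LHom}(\chi_i,\chi_j;x)$ be the Rankin–Selberg $L$-function, and put
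$$b_{ij}(z,z')=\mathsf q^{(1-g)k_ik_j}\frac{L_{ij}(x)}{L_{ij}(x/\mathsf q)},\qquad x=z'/z.$$
Then $H\cong\mathcal S$ for any kernel with $\zeta_{ij}(z,z')/\zeta_{ji}(z',z)=b_{ij}(z,z')$. With the opposite convention for the Hall product, all words are reversed.

**The $L$-functions** ([L]; see also [NSS, §7]). We have
$$L_{ij}(x)=\frac{P_{ij}(x)}{\big[(1-x^{r_i})(1-(\mathsf qx)^{r_i})\big]^{\delta_{ij}}}.$$
The polynomial $P_{ij}$ is invariant under $\mu_{r_i}$ and $\mu_{r_j}$, and its zeros have modulus $\mathsf q^{-1/2}$. The functional equation gives
$$b_{ij}(z,z')b_{ji}(z',z)=1,\qquad b_{ii}=x^{2(1-g)k_i^2}\frac{L_{ii}(x)}{L_{ii}(1/x)}.$$

**Corollary D.** *The algebra $H$ is generated by the cuspidal modes $e_{i,d}$, $d\in r_i\mathbb Z$. Its defining relations are the quadratic functional equations and one cubic family for each zero $\alpha$ of each $L_{ij}$. This family is attached to (5), with*
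$$s=(i,1),\qquad s'=(i,\mathsf q^{-1}),\qquad t=(j,\alpha),\qquad\flat=\operatorname{ord}_\alpha L_{ij}.$$

The subalgebra treated in [NSS] is the one generated by the colours with $r_i=1$.

*Proof.* The numerator of $b_{ij}$ in lowest terms is
$$g^0_{ij}=P_{ij}(x)\big(1-(x/\mathsf q)^{r_i}\big)^{\delta_{ij}}.$$
By the first functional equation, $b_{ij}$ differs from $(-1)^{\delta_{ij}}g^0_{ij}(z,z')/g^0_{ji}(z',z)$ by a monomial $\kappa x^k$. This monomial is invariant under $\mu_{r_i}$ and $\mu_{r_j}$.

For $i\ne j$, absorb it into one of $g^0_{ij},g^0_{ji}$. For $i=j$, the simple pole of $L_{ii}$ at 1 gives $b_{ii}(z,z)=-1$. So $\kappa=1$, and we take $g_{ii}=z'^{\,k}g^0_{ii}$. This produces a kernel as in §2.1.

The arrows of $\Gamma$ are $(i,p)\to(i,\mathsf qp)$, together with $(i,p)\to(j,\alpha p)$ of multiplicity $\operatorname{ord}_\alpha P_{ij}$. Take the height $-\log_{\mathsf q}|p|$. The first arrows lower it by 1 and define the lines. The second arrows raise it by $\frac12$.

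The functional equation gives $\operatorname{ord}_\alpha P_{ij}=\operatorname{ord}_{1/(\mathsf q\alpha)}P_{ji}$. Any two linked lines therefore form a multiple of a ladder of width one. Apply Lemma 7 and Theorem 1. ∎
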